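\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title[Spanning blow-ups of bounded degree graphs]{Minimum degree conditions for spanning blow-ups of bounded degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be an $n$-vertex blow-up of a $k$-colourable graph of maximum degree at most $\Delta$. We prove that, for large $n$, every $n$-vertex graph $G$ with $\delta(G)\ge(1-1/k+\eta)n$ contains $H$, provided that $H$ has bandwidth at most $\beta n$ and clusters of size at most $c\log n$. Here $\beta,c>0$ depend only on $k$, $\Delta$ and $\eta$. This answers a question of Wang and Wei, and both the constant $1-1/k$ and the order $\log n$ are optimal. The main tool is a new Blow-up Lemma whose regularity parameter does not depend on the cluster sizes. It also gives a Sauer--Spencer theorem and a Ramsey bound for blow-ups.
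\end{abstract}
\maketitle

\section{Introduction}
A central question of extremal graph theory is which minimum degree forces a given spanning subgraph. The model result is Dirac's theorem \cite{Dirac}, by which minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\ge3$ vertices. A graph has \emph{bandwidth} at most $b$ if its vertices can be numbered $1,\dots,n$ so that $|i-j|\le b$ for every edge $ij$. Confirming a conjecture of Bollob\'as and Koml\'os, B\"ottcher, Schacht and Taraz proved the following Bandwidth Theorem.

\begin{thm}[\cite{BST}]\label{thm:BST}
For all $k\ge2$, $\Delta\ge1$ and $\eta>0$ there is $\beta>0$ such that, for large $n$, every $n$-vertex graph $G$ with $\delta(G)\ge(1-1/k+\eta)n$ contains every $k$-colourable $n$-vertex graph with maximum degree at most $\Delta$ and bandwidth at most $\beta n$.
\end{thm}

They asked what happens when the maximum degree grows with $n$. B\"ottcher, Taraz and W\"urfl \cite{BTW} treated graphs of bounded arrangeability, and Lee \cite{LeeB} proved an almost spanning version for graphs of bounded degeneracy.

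Blow-ups form a natural class of graphs in which these two parameters are unbounded. A \emph{blow-up} of a graph $F$ is obtained by replacing each vertex $u$ by a nonempty independent set $X_u$, called its \emph{cluster}, and each edge $uw$ by the complete bipartite graph between $X_u$ and $X_w$. For fixed $F$, Nikiforov \cite{Nik} showed that a positive density of copies of $F$ forces a blow-up of $F$ with clusters of size $\Omega(\log n)$. Lang and Sanhueza-Matamala \cite{LShyp} found spanning blow-ups of powers of cycles, also in hypergraphs, with prescribed clusters of size at most $(\log\log n)^c$. The next theorem reaches logarithmic size when the sizes are only approximately prescribed. It is due to Lang and Sanhueza-Matamala for $k=2$, and to Wang and Wei in general.

\begin{thm}[\cite{LSdirac,WW}]\label{thm:WW}
For all $k\ge2$ and $\eta,\xi>0$ there is $c>0$ such that, for large $n$, every $n$-vertex graph $G$ with $\delta(G)\ge(1-1/k+\eta)n$ contains a spanning blow-up of the $(k-1)$th power of a cycle with all clusters of size $(1\pm\xi)c\log n$.
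\end{thm}

Wang and Wei asked whether the power of a cycle can be replaced by any graph as in Theorem~\ref{thm:BST}.

\begin{prob}[{\cite[Section 6]{WW}}]\label{prob}
Given $k,\Delta,\eta,\xi$, are there $\beta,c,M>0$ with the following property for large $n$? Let $G$ be an $n$-vertex graph with $\delta(G)\ge(1-1/k+\eta)n$, let $n/(c\log n)\le\ell\le n/M$, and let $F$ be a $k$-colourable $\ell$-vertex graph with maximum degree at most $\Delta$ and bandwidth at most $\beta\ell$. Then $G$ contains a spanning blow-up of $F$ with all clusters of size $(1\pm\xi)n/\ell$.
\end{prob}

Two standard constructions show that such a statement would be best possible. A complete $k$-partite graph with one part of size $(1/k-\eta)n$ has no almost perfect $K_k$-tiling, so $1-1/k$ cannot be lowered. For fixed $p<1$, the random graph $G(n,p)$ typically has minimum degree $(p-o(1))n$. It typically contains no $K_{m,m}$ with $m\ge3\log n/\log(1/p)$, since $n^{2m}p^{m^2}=o(1)$. So the order $\log n$ cannot be raised.

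\subsection{Our results}
We answer Problem~\ref{prob} affirmatively. In fact the cluster sizes can be prescribed exactly, and they need not be comparable.

\begin{thm}\label{thm:band}
For all $k\ge2$, $\Delta\ge1$ and $\eta>0$ there are $\beta,c>0$ such that the following holds for large $n$. Let $F$ be a $k$-colourable graph with $\Delta(F)\le\Delta$, and let $H$ be an $n$-vertex blow-up of $F$ with clusters of size at most $c\log n$ and bandwidth at most $\beta n$. Then every $n$-vertex graph $G$ with $\delta(G)\ge(1-1/k+\eta)n$ contains $H$.
\end{thm}

If $F$ is as in Problem~\ref{prob}, then an $n$-vertex blow-up of $F$ with clusters of size $\lfloor n/\ell\rfloor$ or $\lceil n/\ell\rceil$ has bandwidth at most $3\beta n$. So Theorem~\ref{thm:band} solves the problem. It also implies Theorems~\ref{thm:BST} and~\ref{thm:WW}.

Our second result needs no bound on the bandwidth. By the theorem of Sauer and Spencer \cite{SS}, minimum degree about $(1-\frac1{2\Delta})n$ forces every $n$-vertex graph of maximum degree $\Delta$. Asymptotically, blowing up costs nothing.

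\begin{thm}\label{thm:SS}
For all $\Delta\ge1$ and $\eta>0$ there is $c>0$ such that, for large $n$, every $n$-vertex graph $G$ with $\delta(G)\ge(1-\frac1{2\Delta}+\eta)n$ contains every $n$-vertex blow-up, with clusters of size at most $c\log n$, of a graph of maximum degree at most $\Delta$.
\end{thm}

The Blow-up Lemma of Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS} does not give these theorems. It needs a regularity parameter that is exponentially small in $\Delta(H)$, which here would be a negative power of $n$. We prove a version in which this parameter depends on $\Delta(F)$ rather than $\Delta(H)$. For a blow-up of $F$ we write $m_u=|X_u|$, and we call $m(J)=\sum_{u\in J}m_u$ the \emph{weight} of $J\subseteq V(F)$.

\begin{thm}\label{thm:BL}
For all $d,\alpha\in(0,1)$ and $\Delta\ge1$ there are $\eps,c>0$ such that the following holds for every $K$ and all sufficiently large $n$. Let $G$ be a graph with a vertex partition $V_1,\dots,V_K$, where $n\le|V_i|\le2n$. Let $H$ be a blow-up of a graph $F$ with $\Delta(F)\le\Delta$, with clusters of size at most $c\log n$. Let $h\colon V(F)\to[K]$, and say that $v\in V(G)$ \emph{fits} $u\in V(F)$ if
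\[|N_G(v)\cap V_{h(w)}|\ge d|V_{h(w)}|\qquad\text{for all }w\in N_F(u).\]
Suppose that
\begin{enumerate}[\upshape(i)]
\item $m(h^{-1}(i))=|V_i|$ for all $i\in[K]$;
\item for all $uw\in E(F)$, we have $h(u)\ne h(w)$, and $(V_{h(u)},V_{h(w)})$ is $\eps$-regular with density at least $d$;
\item for all $i\in[K]$ and $v\in V_i$, the vertices of $h^{-1}(i)$ that $v$ fits have weight at least $\alpha n$.
\end{enumerate}
Then there is an embedding of $H$ into $G$ that maps each $X_u$ into $V_{h(u)}$.
\end{thm}

Condition (iii) is a weak form of super-regularity, similar to the buffer condition in \cite{ABHKP}. A first consequence concerns the two-colour Ramsey number $r(H)$.

\begin{cor}\label{cor:ramsey}
For every $\Delta$ there is $C$ such that $r(H)\le C(|V(H)|+2^{Cm})$ whenever $H$ is a blow-up, with clusters of size at most $m$, of a graph $F$ with $\Delta(F)\le\Delta$.
\end{cor}
\begin{proof}
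Take $\eps,c$ from Theorem~\ref{thm:BL} with $d=\alpha=1/2$. As in \cite{CRST}, the regularity lemma and the theorems of Tur\'an and Ramsey give $\mu=\mu(\Delta)>0$ with the following property. Every large two-coloured $K_N$ contains $\Delta+1$ disjoint sets of a common size $n\ge\mu N$ which, in one of the colours, are pairwise $\eps$-regular with density at least $1/2$. If $N\ge C(|V(H)|+2^{Cm})$ and $C$ is a large integer, then $n$ is large, $n\ge2|V(H)|$ and $c\log n\ge m$. Let $h$ be a proper $(\Delta+1)$-colouring of $F$, and add isolated vertices of weight one until (i) holds. Every vertex fits these, so (iii) holds too.
\end{proof}

Both terms are needed, since $r(K_{m,m})$ is exponential in $m$. When $|V(H)|$ is sufficiently large in terms of $m$, the corollary follows from Lee's transference principle \cite{LeeT}. Graham, R\"odl and Ruci\'nski \cite{GRR} constructed bipartite graphs $H$ with $r(H)\ge2^{\Omega(\Delta(H))}|V(H)|$. So in Theorem~\ref{thm:BL} the blow-up structure cannot be replaced by the assumption $\Delta(H)\le c\log n$.

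\subsection{New proof ideas}
Our absorbing step resembles, and takes its terms from, the two-step absorption used by Han, Sun and Wang \cite{HSW} for Hamilton $\ell$-cycles, which builds on the swapping idea of Reiher, R\"odl, Ruci\'nski, Schacht and Szemer\'edi \cite{RRRSS} and on Han's lattice-based method \cite{Han}. An \emph{end-absorber} takes in only certain vertices. Any other vertex is first exchanged for one of these through a chain of \emph{swappers}, which are places of the embedding that accept either of two vertices.

We give each $u\in V(F)$ a \emph{pool} $A_u\subseteq V(G)$ of size $O(m_u)$ such that adjacent pools are completely joined. Inside a pool, vertices can be swapped freely. Some pools form an end-absorber for all vertices outside a small set, and further pools provide a swapper for each vertex of this set.

The main difficulty is to construct the pools. Once the neighbouring pools are chosen, $A_u$ is confined to a set of polynomially small density, about which regularity says nothing. We therefore first choose a random homomorphism $u\mapsto a_u$ from $F$ to $G$, and then sample $A_u$ among the vertices that the neighbouring samples cannot distinguish from $a_u$. Swapping $a_u$ with such a vertex almost preserves the distribution. This shows both that there are enough such vertices and that the pools cover $G$ evenly. The sampling is related to dependent random choice \cite{FS} and to regularisation by random neighbourhoods \cite{Ish}. The random greedy choice of the $a_u$, and the use of Hall's theorem on well-separated vertices, come from \cite{KSS}.

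Section~2 collects some simple tools, and Section~3 proves Theorem~\ref{thm:BL}. Theorems~\ref{thm:band} and~\ref{thm:SS} are deduced in the Appendix.

\section{Preliminaries}
Logarithms are to base $2$. We write $x\ll y$ if $x$ is sufficiently small in terms of $y$, and \emph{whp} means with probability $1-o(1)$ as $n\to\infty$. Azuma's inequality says that a supermartingale whose $j$th increment has absolute value at most $c_j$ ends at least $x$ above its initial value with probability at most $\exp(-x^2/(2\sum_jc_j^2))$.

The \emph{density} of a pair of disjoint vertex sets is $d(A,B)=e(A,B)/(|A||B|)$. The pair is \emph{$\eps$-regular} if $|d(A',B')-d(A,B)|\le\eps$ for all $A'\subseteq A$ and $B'\subseteq B$ with $|A'|\ge\eps|A|$ and $|B'|\ge\eps|B|$. We need two standard facts.

\begin{fact}\label{fact:count}
Let $J$ be a graph, and let $S_x\subseteq V_x\subseteq V(G)$ for $x\in V(J)$. Suppose that $(V_x,V_y)$ is $\eps$-regular with density $d_{xy}$ for each $xy\in E(J)$. Then the number of homomorphisms $J\to G$ that map each $x$ into $S_x$ is
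\[\prod_{xy\in E(J)}d_{xy}\prod_x|S_x|\ \pm\ e(J)\eps\prod_x|V_x|.\]
\end{fact}
\begin{proof}
For $xy\in E(J)$, all $A\subseteq V_x$ and $B\subseteq V_y$ satisfy $e(A,B)=d_{xy}|A||B|\pm\eps|V_x||V_y|$. Use this to replace the indicators of the edges of $J$ by their densities, one at a time.
\end{proof}

\begin{fact}\label{fact:int}
Let $(V_j,V)$ be $\eps$-regular with density $d_j\ge d>\eps$ for $j\in[s]$, and let $T\subseteq V$ satisfy $(d-\eps)^s|T|\ge\eps|V|$. Then all but at most an $s\eps$-fraction of the tuples in $V_1\times\dots\times V_s$ have at least $|T|\prod_j(d_j-\eps)$ common neighbours in $T$.
\end{fact}
\begin{proof}
Choose the entries in turn. While the current common neighbourhood has size at least $\eps|V|$, all but $\eps|V_j|$ vertices of $V_j$ are adjacent to at least a $(d_j-\eps)$-fraction of it.
\end{proof}

The next proposition produces our end-absorbers. It uses the familiar device of deleting a maximal set that does not expand.

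\begin{prop}\label{prop:abs}
Let $t>0$, let $\Gamma$ be a bipartite graph with classes $X$ and $V$, and let $Z\subseteq V$, where $|X|,|Z|\ge5t$. Suppose that there is an edge between any $S\subseteq X$ and $T\subseteq V$ with $|S|,|T|\ge t$. Then there are $S_0\subseteq X$ and $T_0\subseteq V$ with $|S_0|,|T_0|<t$ such that $\Gamma$ has a perfect matching between $X\setminus S_0$ and $V'$ whenever $Z\setminus T_0\subseteq V'\subseteq V\setminus T_0$ and $|V'|=|X\setminus S_0|$.
\end{prop}
\begin{proof}
Choose $S_0,T_0$ with $|S_0|+|T_0|$ maximal subject to
\[|S_0|,|T_0|\le2t,\qquad|(N(S_0)\cap Z)\setminus T_0|\le|S_0|,\qquad|N(T_0)\setminus S_0|\le|T_0|.\]
Then $S_0$ has at most $4t$ neighbours in $Z$. So at least $t$ vertices of $Z$ have no neighbour in $S_0$, which gives $|S_0|<t$. In the same way $|T_0|<t$.

Suppose that Hall's condition fails for some $V'$, so that some $S\subseteq X\setminus S_0$ has $|N(S)\cap V'|<|S|$. For $T=V'\setminus N(S)$ we get $|N(T)\setminus S_0|\le|V'|-|S|<|T|$. The sets $S$ and $T$ are nonempty and have no edge between them, so one of them has size less than $t$. Adding it to $S_0$ or to $T_0$, respectively, contradicts maximality.
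\end{proof}

\section{Spanning blow-ups}
This section is devoted to Theorem~\ref{thm:BL}. Choose constants, with $L,b,q$ integers, such that $1/n\ll1/K$ and
\[1/n\ll c\ll1/L\ll1/b\ll\eps\ll\zeta\ll\theta\ll1/q\ll\lambda\ll\gamma\ll d,\alpha,1/\Delta.\]
The constants in $O(\cdot)$ depend only on $d$ and $\Delta$. For $uw\in E(F)$, let $d_{uw}=d(V_{h(u)},V_{h(w)})$. Put $\rho=2\Delta+3$ and $D=(\Delta+1)^{2\rho}$, so a ball of radius $2\rho$ in $F$ has at most $D$ vertices.

We first fix disjoint sets $Y,Y'\subseteq V(F)$, whose elements we call \emph{special}. Writing $Y_i=Y\cap h^{-1}(i)$ and $Y'_i=Y'\cap h^{-1}(i)$, we require that
\begin{enumerate}[(Y1)]
\item any two special vertices have distance greater than $2\rho$;
\item $m(Y_i)\ge\gamma n$, and each $v\in V_i$ fits vertices of $Y'_i$ of total weight at least $\gamma n$.
\end{enumerate}
To find them, mark each vertex independently, red with probability $1/(4D)$ and blue with probability $1/(4D)$. Let $Y$ and $Y'$ consist of the red and the blue vertices, respectively, that have no other marked vertex within distance $2\rho$. If $J\subseteq h^{-1}(i)$ has weight at least $\alpha n$, then $m(J\cap Y)$ and $m(J\cap Y')$ have mean at least $\alpha n/(8D)$. They depend on at most $2Dn$ marks, each of which affects them by at most $D\log n$. So (Y2) holds whp by (i), (iii) and Azuma's inequality.

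Reserve any $Z_i\subseteq V_i$ of size $\lfloor\gamma n/2\rfloor$, and put $W_i=V_i\setminus Z_i$ and $W_u=W_{h(u)}$. By (i) and (Y2),
\begin{equation}\label{eq:slack}
m(h^{-1}(i)\setminus Y)\le|W_i|-\gamma n/2\le(1-\gamma/4)|W_i|.
\end{equation}

Take a proper colouring of $F$ with colours $1,\dots,\Delta+1$. The \emph{level} of a vertex is $0$ if it is special, its colour if it has a special neighbour, and its colour plus $\Delta+1$ otherwise. Adjacent vertices have different levels. Let $N^-(u)$ be the set of neighbours of $u$ of lower level, and let $N[u]=N_F(u)\cup\{u\}$. A \emph{down-set} is a set that contains $N^-(w)$ whenever it contains $w$. Let $D_u$ be the smallest down-set containing $N[u]$. It lies within distance $\rho$ of $u$. Hence $|D_u|\le D$, each vertex lies in at most $D$ of the sets $D_u$, and each $D_u$ contains at most one special vertex. For special $y$ we have $D_y=N[y]$ by (Y1).

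\subsection{Anchors and pools}
Suppose that each special vertex $y$ is given a set $B_y\subseteq V_{h(y)}$ with $|B_y|\le Lm_y$, and put $B_u=\emptyset$ for all other $u$. The \emph{free experiment} draws two objects for each $u\in V(F)$.
\begin{itemize}
\item The \emph{anchor} $a_u$ is uniform in $C_u=W_u\cap\bigcap_{w\in N^-(u)}N_G(a_w)$, or in $W_u$ if $C_u=\emptyset$.
\item The \emph{list} $\cL_u$ consists of $Lm_u$ independent uniform elements of the following set $U_u$. The \emph{tests} of $u$ are the vertices that lie in $\cL_w$ or $B_w$ for some $w\in N^-(u)$, and $U_u$ is the set of vertices of $W_u$ that are adjacent to exactly the same tests as $a_u$.
\end{itemize}
The draws may be made in any order in which $a_u$ follows the anchors of $N^-(u)$, and $\cL_u$ follows $a_u$ and the lists of $N^-(u)$. The draws in a down-set use no information from outside it, and the law of the anchors does not depend on the sets $B_y$. The symbols $\PP$ and $\E$ refer to the free experiment throughout this section.

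Let $R_u=\bigcap_{w\in N_F(u)}N_G(a_w)$, which is $V(G)$ if $u$ is isolated. The \emph{pool} $A_u\subseteq V_{h(u)}$ consists of the vertices of $R_u$ that lie in $\cL_u$ or $B_u$. Let $\Gamma$ be the bipartite graph between $V(H)$ and $V(G)$ in which each $x\in X_u$ has neighbourhood $A_u$.

\begin{lemma}\label{lem:pool}
Every perfect matching of $\Gamma$ is an embedding of $H$ into $G$.
\end{lemma}
\begin{proof}
Let $w\in N^-(u)$. Then $u$ is not special, so $A_u\subseteq U_u$. Each $v\in A_w$ is a test of $u$ and is adjacent to $a_u$. Hence it is adjacent to all of $U_u$, and $A_w$ is completely joined to $A_u$.
\end{proof}

Call $u$ \emph{normal} if $|C_u|\ge(1-\zeta)|W_u|\prod_{w\in N^-(u)}d_{uw}$. Let $\cN_u$ be the event that all vertices of $D_u$ are normal.

\begin{lemma}\label{lem:normal}
For every $u$ we have $\PP(\cN_u)\ge1-O(\eps)$. If $T\subseteq V_{h(u)}$ and $|T|\ge\lambda n$, then $\PP(|R_u\cap T|<d^\Delta|T|/2)=O(\eps)$.
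\end{lemma}
\begin{proof}
Whether $w$ is normal is known before $a_w$ is drawn. If it is, then $a_w$ takes each value with probability at most $4d^{-\Delta}/|V_{h(w)}|$. Let $J\subseteq N_F(u)$. By Fact~\ref{fact:int}, the probability that all vertices of $J$ are normal and that their anchors have fewer than $(1-\zeta)|T|\prod_{w\in J}d_{uw}$ common neighbours in $T$ is $O(\eps)$.

Taking $J=N^-(u)$ and $T=W_u$, we see that with probability $1-O(\eps)$ either $u$ is normal or some vertex of $N^-(u)$ is not. Apply this to every vertex of $D_u$. Considering a lowest vertex that is not normal gives the first assertion. The second then follows by taking $J=N_F(u)$.
\end{proof}

Let $\nu_u$ be the uniform probability measure on $U_u\cap R_u$, or zero if this set is empty. Define
\[p_u(T)=\E[\one_{\cN_u}\nu_u(T)],\qquad E_u=\{v\in W_u:p_u(\{v\})>(1+\theta)/|W_u|\}.\]
The set $E_u$ is not random, although it may depend on $B_y$ for a special vertex $y\in D_u$. We say that $u$ \emph{fails} unless all of the following hold.
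\begin{enumerate}[(P1)]
\item $\cN_u$ occurs and $|R_u\cap W_u|\ge d^\Delta n/4$.
\item $|U_u|\ge n^{0.9}$.
\item $|U_u\cap R_u|\ge\zeta|U_u|$.
\item $\nu_u(E_u)\le\theta$.
\end{enumerate}
These properties depend only on the draws in $D_u$. The point of the next lemma is that the constants in (P3) and (P4) do not depend on the number of tests.

\begin{lemma}\label{lem:fail}
For every choice of the sets $B_y$ and every $u$, we have $\PP(u\text{ fails})\le\sqrt\zeta$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:normal}, (P1) is violated with probability $O(\eps)$. Let $\PP_0$ and $\E_0$ refer to the experiment on $D_u$ in which the anchors $a_w\in W_w$ are independent and uniform, and the lists are drawn as before. Put
\[\omega=\prod_{wz\in E(F[D_u])}\frac{\one[a_wa_z\in E(G)]}{d_{wz}},\]
so $\omega=O(1)$. On $\cN_u$ the anchors form a homomorphism of $F[D_u]$, which has probability $\prod_{w\in D_u}|C_w|^{-1}$ in the free experiment. Hence every nonnegative function $f$ of the draws in $D_u$ satisfies
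\begin{equation}\label{eq:compare}
\E[\one_{\cN_u}f]\le(1-\zeta)^{-D}\,\E_0[\omega f].
\end{equation}

The vertex $u$ has at most $2\Delta Lc\log n\le0.05\log n$ tests. They divide $W_u$ into at most $n^{0.05}$ classes, and $U_u$ is the class of $a_u$. Under $\PP_0$ the tests are independent of $a_u$, so $\PP_0(|U_u|<n^{0.9})\le n^{0.95}/|W_u|$. By \eqref{eq:compare}, the probability that $\cN_u$ occurs and (P2) is violated is $o(1)$.

Under $\PP_0$, a possible outcome has probability $\prod_{w\in D_u}|W_w|^{-1}|U_w|^{-Lm_w}$. If we swap $a_u$ with another element of $U_u$ and keep all other draws, then no set $U_w$ changes. So the new outcome is possible and has the same probability. Now condition on $U_u$, on all lists and on all anchors other than $a_u$. Then $a_u$ is uniform in $U_u$, while $R_u$ and $\nu_u$ are fixed, and $\omega=\omega'\one[a_u\in R_u]$ for a fixed $\omega'=O(1)$.

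This has two consequences. First, if (P3) is violated, then the conditional expectation of $\omega$ is $O(\zeta)$. By \eqref{eq:compare}, the probability that $\cN_u$ occurs and (P3) is violated is $O(\zeta)$. Second, for $T\subseteq W_u$, both $\omega\nu_u(T)$ and $\omega\one[a_u\in T]$ have conditional expectation $\omega'|U_u\cap R_u\cap T|/|U_u|$. So \eqref{eq:compare} and Fact~\ref{fact:count} give
\[p_u(T)\le(1-\zeta)^{-D}\,\E_0\big[\omega\one[a_u\in T]\big]\le\frac{|T|}{|W_u|}+O(\zeta).\]
For $T=E_u$ this yields $p_u(E_u)\le p_u(E_u)/(1+\theta)+O(\zeta)$, so $p_u(E_u)=O(\zeta/\theta)$. By Markov's inequality, the probability that $\cN_u$ occurs and (P4) is violated is $O(\zeta/\theta^2)$. The four bounds add up to at most $\sqrt\zeta$.
\end{proof}

\subsection{The guided process}
We now modify the experiment so that no vertex fails and local probabilities hardly increase. This is a simple sequential analogue of the local lemma distribution \cite{HSS}. The \emph{guided process} has four phases, in which anchors and lists are drawn in a fixed order.
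\begin{enumerate}[I.]
\item For each $y\in Y$ in turn, form $B_y$ from $Lm_y$ independent uniform vertices of $V_{h(y)}$. Then draw the anchors of $N[y]$ by increasing level.
\item For each $y\in Y'$ in turn, choose $B_y$ by the rule in Lemma~\ref{lem:swap}, which depends on the past. Then draw the anchors of $N[y]$ by increasing level.
\item Draw the remaining anchors by increasing level.
\item Draw all lists by increasing level.
\end{enumerate}
A \emph{step} is the draw of one anchor or one list. The steps that draw $a_w$ and $\cL_w$ \emph{concern} $u$ if $w\in D_u$. Each step concerns at most $D$ vertices, and at most $2D$ steps concern each vertex. If $D_u$ meets $N[y]$ for a special $y$, then $y\in D_u$. So the only set $B_y$ relevant to $u$, if there is one, is chosen before any step concerns $u$.

The \emph{risk} of $u$ is the probability that $u$ fails in the free experiment, given the draws made so far. An outcome of a step is \emph{acceptable} if it multiplies no risk by more than $D/\theta$. By Markov's inequality, a free draw is acceptable with probability at least $1-\theta$. In the guided process, each step is a free draw conditioned on being acceptable. In Phase IV we may condition on one more event of probability at least $1-\theta$, as specified in Lemma~\ref{lem:cover}. Thus
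\begin{equation}\label{eq:step}
\text{each step is a free draw conditioned on an event of probability at least }1-2\theta.
\end{equation}
By Lemma~\ref{lem:fail}, the final risk of $u$ is at most $\sqrt\zeta(D/\theta)^{2D}<1$. Since it is $0$ or $1$, \emph{no vertex fails in the guided process}.

Let $y$ be special. Given the past and $B_y$, the guided law of the anchors of $N[y]$ is pointwise at most twice their free law. The two laws also have total variation distance at most $(\Delta+1)\theta$. From now on, whp refers to the guided process.

\subsection{Absorbing lemmas}
Let $X^i=\bigcup_{y\in Y_i}X_y$. These vertices of $H$ will form the end-absorber for $V_i$.

\begin{lemma}[End-absorbing lemma]\label{lem:end}
Whp, for each $i\in[K]$ there are sets $S_i\subseteq X^i$ and $T_i\subseteq V_i$ of size less than $\lambda n$, determined by Phase I, with the following property. If $Z_i\setminus T_i\subseteq V'\subseteq V_i\setminus T_i$ and $|V'|=|X^i\setminus S_i|$, then $\Gamma$ has a perfect matching between $X^i\setminus S_i$ and $V'$.
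\end{lemma}
\begin{proof}
Fix $i$. By Azuma's inequality, whp each of the at most $(2n)^q$ tuples $Q\in V_i^q$ satisfies
\begin{equation}\label{eq:tuples}
\sum_{y\in Y_i}m_y\one[Q\cap R_y=\emptyset]\le2\sum_{y\in Y_i}m_y\PP(Q\cap R_y=\emptyset)+\zeta n.
\end{equation}
Suppose that this holds. Let $T\subseteq V_i$ with $|T|\ge\lambda n$, and put $r_y=|R_y\cap T|/|T|$. Averaging \eqref{eq:tuples} over $Q\in T^q$ and using Lemma~\ref{lem:normal}, we get
\[\sum_{y\in Y_i}m_y(1-r_y)^q\le4n\big(\zeta+(1-d^\Delta/2)^q\big)+\zeta n\le\lambda n/4.\]
So the vertices $y\in Y_i$ with $r_y\le1/(2q)$ have weight at most $\lambda n/2$.

Let $\Gamma_i\subseteq\Gamma$ join $X_y$ to $B_y\cap R_y$ for each $y\in Y_i$. Suppose for a moment that the anchors are drawn freely, so that they are independent of the sets $B_y$. Fix anchors that satisfy \eqref{eq:tuples} for all $Q$, and let $S\subseteq X^i$ and $T\subseteq V_i$ have size at least $\lambda n$. The vertices $y$ with $X_y\cap S\ne\emptyset$ and $r_y>1/(2q)$ have weight at least $\lambda n/2$. For each of them $|R_y\cap T|\ge\lambda|V_i|/(4q)$. So $\Gamma_i$ has no edge between $S$ and $T$ with probability at most $\exp(-L\lambda^2n/(8q))$.

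There are at most $2^{4n}$ pairs $(S,T)$, and passing to the guided law multiplies probabilities by at most $2^{|Y_i|}\le2^{2n}$. Hence whp $\Gamma_i$ has an edge between any such $S$ and $T$. Now apply Proposition~\ref{prop:abs} with $t=\lambda n$ and $Z=Z_i$.
\end{proof}

If the conclusion of Lemma~\ref{lem:end} does not hold, we put $S_i=T_i=\emptyset$, so that the process is always defined. The end-absorber cannot take the vertices of $T_i$, so we give each of them a swapper.

\begin{lemma}[Swapping lemma]\label{lem:swap}
The sets $B_y$ in Phase II can be chosen so that whp, for each $i\in[K]$, there is an injection $s\colon T_i\to\bigcup_{y\in Y'_i}X_y$ with $s(v)v\in E(\Gamma)$ for all $v\in T_i$.
\end{lemma}
\begin{proof}
Initially all vertices of $T_i$ are \emph{waiting}. When $y\in Y'_i$ is treated, let $B_y$ consist of $m_y$ waiting vertices of $T_i$ that fit $y$, or of all of them if there are fewer. Once the anchors of $N[y]$ are drawn, map $B_y\cap R_y$ injectively into $X_y$ by $s$. These vertices stop waiting.

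Let $v\in B_y$. For each $w\in N_F(y)$, it has at least $d|V_{h(w)}|/2$ neighbours in $W_w$. By Fact~\ref{fact:count}, at least $2\gamma\prod_{w\in N[y]}|V_{h(w)}|$ homomorphisms of $F[N[y]]$ map $y$ into $W_y$ and each neighbour $w$ into $W_w\cap N_G(v)$. Each has probability at least $\prod_{w\in N[y]}|V_{h(w)}|^{-1}$ in the free experiment. So in the guided process, given the past, $v\in R_y$ with probability at least $2\gamma-(\Delta+1)\theta\ge\gamma$.

It follows that whp no vertex lies in more than $\log^2n$ of the sets $B_y$ with $y\in Y'_i$. By Azuma's inequality, whp at least $\gamma\sum_{y\in Y'_i}|B_y|-\lambda n$ vertices stop waiting. Since $|T_i|<\lambda n$, this gives $\sum_{y\in Y'_i}|B_y|\le2\lambda n/\gamma$. Suppose that both events occur and that $v\in T_i$ is still waiting at the end. Then every $y\in Y'_i$ that $v$ fits has $v\in B_y$ or $|B_y|=m_y$. By (Y2) we get $\sum_{y\in Y'_i}|B_y|\ge\gamma n-\log^3n$, a contradiction.
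\end{proof}

\subsection{Cover lemma}
Call a vertex of $H$ \emph{ordinary} if it does not lie in $\bigcup_i(X^i\setminus S_i)$.

\begin{lemma}[Cover lemma]\label{lem:cover}
The additional conditioning in Phase IV can be chosen so that whp $\Gamma$ has a matching of all ordinary vertices into $\bigcup_iW_i$.
\end{lemma}
\begin{proof}
Let $m'_u$ be the number of ordinary vertices in $X_u$, and let $P_u=(U_u\cap R_u)\setminus E_u$. Both are known before $\cL_u$ is drawn. Put $b'=\lceil(1-\gamma/10)b\rceil$. The \emph{picks} of $u$ are the first $bm'_u$ entries of $\cL_u$ that lie in $P_u$, or all such entries if there are fewer. A vertex of $G$ is \emph{full} once it has been picked at least $b'$ times in total. The list $\cL_u$ is \emph{fruitful} if its picks include $b'm'_u$ distinct vertices that were not full before this step. Whenever a free draw of $\cL_u$ is fruitful with probability at least $1-\theta$, we condition on this event.

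Suppose that all lists are fruitful. For each $u$, divide these $b'm'_u$ vertices among the ordinary vertices of $X_u$, giving $b'$ to each. They lie in $A_u\cap W_u$, and no vertex of $G$ is given out more than $b'$ times. Hall's theorem then yields the matching. So it suffices to prove that whp all lists are fruitful.

Since no vertex fails, we always have $|P_u|\ge(1-\theta)\zeta|U_u|\ge n^{0.8}$. We claim that if at most $\theta^2|P_u|$ vertices of $P_u$ are full, then a free draw of $\cL_u$ is fruitful with probability at least $1-\theta$. We may assume $m'_u\ge1$. The expected number of entries in $P_u$ is at least $\zeta Lm_u/2$. So by Chernoff's bound there are fewer than $bm'_u$ picks with probability at most $\theta/3$. Two picks coincide with probability $o(1)$. By Markov's inequality, more than $(b-b')m'_u$ picks are already full with probability at most $20\theta^2/\gamma\le\theta/3$. This proves the claim. It remains to show that whp at most $\theta^2|P_u|$ vertices of each $P_u$ ever become full.

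Define the \emph{load} of $v\in V(G)$ by
\[\Lambda(v)=\sum_{u\in V(F)}m'_u\,\frac{\one[v\in P_u]}{|P_u|}.\]

\begin{claim}\label{cl:load}
Whp, $\Lambda(v)\le1-\gamma/5$ for all $v\in V(G)$.
\end{claim}

We first finish the proof assuming Claim~\ref{cl:load}. Fix $T\subseteq V(G)$. Let $\xi_u$ be the number of picks of $u$ in $T$, and let $x_u=bm'_u|T\cap P_u|/|P_u|$. In a free draw, $\xi_u$ is dominated by a binomial variable with mean $x_u$. So the nonnegative variable $(1+\theta)^{\xi_u}-1$ has mean at most $e^{\theta x_u}-1$. By \eqref{eq:step} and Bernoulli's inequality, the guided mean of $(1+\theta)^{\xi_u}$, given the past, is at most
\[1+\frac{e^{\theta x_u}-1}{1-2\theta}\le\exp\Big(\frac{\theta x_u}{1-2\theta}\Big).\]
Since $\sum_ux_u=b\sum_{v\in T}\Lambda(v)$, the variable
\[(1+\theta)^{\sum_u\xi_u}\exp\Big(-\frac{\theta b}{1-2\theta}\sum_{v\in T}\Lambda(v)\Big)\]
has guided mean at most $1$. If all vertices of $T$ become full and all loads are at most $1-\gamma/5$, then this variable is at least
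\[\exp\Big(\theta b|T|\Big((1-\theta)(1-\gamma/10)-\frac{1-\gamma/5}{1-2\theta}\Big)\Big)\ge\exp(\theta\gamma b|T|/20).\]
So this event has probability at most $\exp(-\theta\gamma b|T|/20)$.

The set $P_u$ is determined by $u$, its tests, the anchors of $N[u]$, and at most one set $B_y$. Hence there is a fixed family of at most $\exp(\log^3n)$ sets, each of size at least $n^{0.8}$, that contains all possible sets $P_u$. Take a union bound over the sets $P$ of this family and their subsets $T$ with $|T|\ge\theta^2|P|$. Each $P$ contributes at most $2^{|P|}\exp(-\theta^3\gamma b|P|/20)\le\exp(-n^{0.8})$, so the total is $o(1)$. Together with Claim~\ref{cl:load}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:load}]
Fix $i$ and $v\in W_i$; the vertices of $Z_i$ have load zero. For $y\in Y_i$ we have $U_y=W_i$, so $|P_y|\ge d^\Delta n/8$ by (P1) and (P4). Since $\sum_{y\in Y_i}m'_y=|S_i|<\lambda n$, these vertices contribute at most $8\lambda d^{-\Delta}$ to $\Lambda(v)$.

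Let $J=h^{-1}(i)\setminus Y$. For $u\in J$ put
\[f_u=\one[u\text{ does not fail and }v\notin E_u]\,\nu_u(\{v\}).\]
Then $0\le f_u\le n^{-0.8}$. By the definition of $E_u$, we have $\E f_u\le(1+\theta)/|W_i|$ for every choice of the sets $B_y$. Let $M_u$ equal $(1+\theta)/|W_i|$ until the first step that concerns $u$. After $j\ge1$ such steps, let $M_u$ be $(1-2\theta)^j$ times the free expectation of $f_u$ given the draws made so far. By \eqref{eq:step}, each $M_u$ is a supermartingale in the guided process.

By \eqref{eq:slack}, the sum $\sum_{u\in J}m_uM_u$ starts at a value at most $(1+\theta)(1-\gamma/4)$. It changes only in a fixed set of at most $4Dn$ steps, each time by at most $Dn^{-0.8}\log n$. By Azuma's inequality, with probability at least $1-\exp(-\sqrt n)$ we end with
\[\sum_{u\in J}m_uf_u\le(1-2\theta)^{-2D}\big((1+\theta)(1-\gamma/4)+\theta\big)\le1-\gamma/4+O(\theta).\]
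No vertex fails, so (P4) gives $\one[v\in P_u]/|P_u|\le f_u/(1-\theta)$. Therefore $\Lambda(v)\le1-\gamma/4+O(\theta+\lambda)\le1-\gamma/5$. A union bound over $v$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:BL}}
Fix an outcome of the guided process for which the conclusions of Lemmas~\ref{lem:end}, \ref{lem:swap} and~\ref{lem:cover} hold. Start with the matching from Lemma~\ref{lem:cover}. As long as some vertex $v\in\bigcup_iT_i$ is unmatched, match it to the ordinary vertex $s(v)$ and release the previous partner of $s(v)$. Since $s$ is injective, each swap increases the number of vertices $v$ that are matched to $s(v)$. So the chain of swaps ends.

The matching still covers exactly the ordinary vertices of $H$. The set $V'_i$ of unmatched vertices of $V_i$ now avoids $T_i$ and contains $Z_i\setminus T_i$. By (i), it has size $|X^i\setminus S_i|$. So Lemma~\ref{lem:end} extends the matching to a perfect matching of $\Gamma$. By Lemma~\ref{lem:pool}, this is the required embedding.\qed

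\appendix
\section{Proofs of Theorem~\ref{thm:band} and Theorem~\ref{thm:SS}}
Let $\delta=1-1/k$ for Theorem~\ref{thm:band}, and $\delta=1-1/(2\Delta)$ for Theorem~\ref{thm:SS}. Choose
\[1/n\ll\beta\ll1/t\ll1/K_0\ll\eps,c\ll d,\alpha\ll\eta,\,1-\delta,\,1/\Delta,\]
where $t$ is an integer and $\eta<1$. Let $G$ have $n$ vertices and $\delta(G)\ge(\delta+\eta)n$.

We use the following standard consequence of the degree form of Szemer\'edi's regularity lemma (see \cite{KOT}). There is a partition $V_0,V_1,\dots,V_K$ of $V(G)$ with $K\le K_0$, $|V_0|\le\eps n$ and $|V_1|=\dots=|V_K|$, together with a graph $R$ on $[K]$ with $\delta(R)\ge(\delta+\eta/2)K$, such that $(V_i,V_j)$ is $\eps$-regular with density at least $2d$ for all $ij\in E(R)$. Call a subset of $[K]$ \emph{large} if it has at least $(\delta+\eta/2)K$ elements.

Condition (A2) below allows any vertex of $G$ to be moved into any part. It plays the role of reachability in \cite{HSW}, and it rules out divisibility obstructions.

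\begin{lemma}\label{lem:reduce}
Let $H$ be an $n$-vertex blow-up of $F$, where $\Delta(F)\le\Delta$ and all clusters have size at most $c\log n$. Then $G$ contains $H$ if there is a homomorphism $h\colon F\to R$ such that, for all $i\in[K]$,
\begin{enumerate}
\item[(A1)] $m(h^{-1}(i))=(1\pm\eps)n/K$;
\item[(A2)] for every large set $\sigma$, the vertices $u\in h^{-1}(i)$ with $h(N_F(u))\subseteq\sigma$ have weight at least $\alpha n/K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Remove vertices from each $V_i$ with $|V_i|>m(h^{-1}(i))$, and distribute them and $V_0$ among the other parts. This gives a partition $V_1^*,\dots,V_K^*$ with $|V_i^*|=m(h^{-1}(i))$ and $|V_i^*\triangle V_i|\le3\eps|V_i|$.

In a subset of $V_i^*$ of relative size at least $\eps^{1/3}$, the new vertices form a fraction at most $4\eps^{2/3}$. Hence for $ij\in E(R)$ the pair $(V_i^*,V_j^*)$ is $\eps^{1/3}$-regular with density at least $d$.

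For $v\in V(G)$ let $\sigma_v=\{j\in[K]:|N_G(v)\cap V_j|\ge2d|V_j|\}$. Since $\deg(v)\le|\sigma_v|n/K+(2d+\eps)n$, this set is large. Also $v$ has at least $d|V_j^*|$ neighbours in $V_j^*$ for each $j\in\sigma_v$. So (A2) gives condition (iii), and Theorem~\ref{thm:BL} applies with $\lceil2n/(3K)\rceil$ in place of $n$.
\end{proof}

For Theorem~\ref{thm:band} we map $F$ along a sequence of cliques of $R$, as in \cite{BST,LShyp}.

\begin{proof}[Proof of Theorem~\ref{thm:band}]
Any $k$ large sets have at least $\eta K$ common elements. In particular, any $k$ vertices of $R$ have a common neighbour.

In every graph with this property, any two ordered $k$-cliques are joined by a sequence of ordered $k$-cliques in which consecutive terms differ in one coordinate. This is trivial for $k=1$. For $k\ge2$, let $x,x'$ be the first entries of the two cliques, and greedily find a $(k-1)$-clique $Q$ in $N(x)\cap N(x')$. By induction inside $N(x)$ and $N(x')$, the two cliques are joined to $(x,Q)$ and $(x',Q)$, which suffices. In $R$, a shortest such sequence has at most $K^k$ terms.

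Next we define a random ordered $k$-clique $\mathbf e=(e_1,\dots,e_k)$ of $R$. Let $M=k\lceil2/\eta\rceil K^{k-1}$, and let $z_i\le K^{k-1}$ be the number of $k$-cliques containing $i$. The blow-up of $R$ with clusters of sizes $M-z_i$ has order at most $KM$ and divisible by $k$. Its minimum degree is at least $(\delta+\eta/2)(1-\eta/2)KM\ge(1-1/k)KM$. By the Hajnal--Szemer\'edi theorem \cite{HSz}, it has a perfect $K_k$-tiling. Project this tiling to $R$ and add every $k$-clique of $R$ once. We get a multiset of $KM/k$ cliques covering each vertex exactly $M$ times. Let $\mathbf e$ be a uniformly random member of it, in a uniformly random order.

Each $e_j$ is uniform in $[K]$, and each ordered clique has probability at least $1/(\lceil2/\eta\rceil k!K^k)$. Given $i\in[K]$, $j\in[k]$ and a large set $\sigma$, a greedy choice gives at least $(\eta K)^{k-1}$ ordered cliques whose $j$th entry is $i$ and whose other entries lie in $\sigma$. Hence
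\begin{equation}\label{eq:clique}
\PP\big(e_j=i\text{ and }e_{j'}\in\sigma\text{ for all }j'\ne j\big)\ge3\alpha/K.
\end{equation}

By splitting clusters, we may assume that the isolated vertices of $F$ have weight one. Fix a proper colouring $\chi\colon V(F)\to[k]$ and a numbering of $V(H)$ of bandwidth at most $\beta n$. The \emph{position} of $u\in V(F)$ is the smallest number in $X_u$. Adjacent vertices have positions at most $\beta n$ apart, and any two numbers in a cluster differ by at most $2\beta n$. So the vertices with positions in an interval of length $x$ have weight at most $x+4\beta n$.

Divide $[n]$ into $t$ intervals of almost equal length, and give each an independent copy of $\mathbf e$. Put $h(u)=e_{\chi(u)}$, where $\mathbf e$ is the clique at the position of $u$. Then $m(h^{-1}(i))$ has mean $n/K$. By \eqref{eq:clique}, the weight of the vertices $u\in h^{-1}(i)$ whose clique has all its other entries in $\sigma$ has mean at least $3\alpha n/K$. Each interval carries weight at most $2n/t$, so each of these at most $K+K2^K$ variables has variance at most $2n^2/t$. By Chebyshev's inequality, we can fix the cliques so that all of them are within $\eps n/(2K)$ of their means.

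At the start of each interval but the first, reassign at most $K^k$ subintervals of length $\lceil\beta n\rceil$ so as to pass from the previous clique to the present one, one coordinate at a time. Redefine $h$ accordingly. The ends of an edge of $F$ have different colours, and their cliques now differ in at most one coordinate. So their images are distinct vertices of one of the two cliques, and $h$ is a homomorphism. The vertices within $\beta n$ of a reassigned position or of the end of an interval have weight at most $\eps n/(2K)$. Thus (A1) and (A2) hold, and Lemma~\ref{lem:reduce} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SS}]
Order $V(F)$ by the colours of a proper $(\Delta+1)$-colouring, and choose the values $h(u)$ at random in this order. Let $S_u\subseteq[K]$ be the common neighbourhood in $R$ of the images of the earlier neighbours of $u$. We draw $h(u)\in S_u$ from a law that depends only on $u$ and $S_u$, in such a way that
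\begin{equation}\label{eq:kernel}
\PP(h(u)=j)=\frac1K\ \text{ for }j\in[K],\qquad\PP(h(u)=j\mid S_u)\ge\frac{\eta}{4K}\ \text{ for }j\in S_u.
\end{equation}

Suppose that this has been done for all earlier vertices, and let $\mu$ be the law of $S_u$. A large set misses at most $(\frac1{2\Delta}-\frac\eta2)K$ elements. So $|S_u|\ge(1+\eta)K/2$. Since the earlier images are uniform, also $\PP(j\in S_u)\ge(1+\eta)/2$ for all $j$.

We couple $\mu$ with the uniform law on $[K]$. First give mass $\eta\mu(S)/(4K)$ to each pair $(S,j)$ with $j\in S$. This uses at most an $\eta/4$-fraction of the mass of each $S$ and of each $j$. The remaining masses on the two sides have the same total, which is at most $1$. Each $S$ and each $j$ is incident with remaining mass at least $(1-\eta/4)(1+\eta)/2\ge1/2$ on the other side. So Hall's condition holds, and the coupling can be completed on pairs with $j\in S$. This gives \eqref{eq:kernel}.

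Fix $u\in V(F)$, $i\in[K]$ and a large set $\sigma$. As the values are chosen, require that $h(u)=i$ and that $h(w)\in N_R(i)\cap\sigma$ for all $w\in N_F(u)$. If the earlier requirements are met, then $S_w\cap N_R(i)\cap\sigma$ is an intersection of at most $\Delta+1$ large sets, so it has at least $\eta K$ elements. Likewise $i\in S_u$ when $u$ is reached. By \eqref{eq:kernel}, all requirements are met with probability at least $(\eta^2/4)^\Delta\eta/(4K)\ge2\alpha/K$.

Thus the weights in (A1) have mean $n/K$, and those in (A2) have mean at least $2\alpha n/K$. Each $h(u)$ depends only on the independent random choices made within distance $\Delta$ of $u$, so these weights have variance $O(n\log n)$. By Chebyshev's inequality, (A1) and (A2) hold whp, and Lemma~\ref{lem:reduce} applies.
\end{proof}

\end{document}
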